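\documentclass[12pt, a4paper]{amsart}
\usepackage{mathptmx}
\usepackage[top=25mm, bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}

\theoremstyle{definition}
\newtheorem*{orga}{Organization of the paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Return times in density and along the primes]
{Lifting Polynomial Return Times in Density and Along the Primes}
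\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pro-nilfactors, topological characteristic factors, polynomial
return times, prime numbers}
\subjclass[2020]{Primary 37B20; Secondary 37B05, 37A44}

\begin{abstract}
  Let $(X,T)$ be a minimal system, let $U_1,\ldots,U_d$ be open sets, and let
  $p_1,\ldots,p_d\in\Z[t]$ have non-constant differences. We study
  \[
    R=\{n\in\Z: T^{-p_1(n)}U_1\cap\cdots\cap T^{-p_d(n)}U_d\ne\emptyset\}.
  \]
  We prove that the topological pro-nilfactor $X_\infty$ is characteristic in
  density: for each $\varepsilon>0$, the times outside $R$ at which the
  corresponding intersection in $X_\infty$ has measure greater than
  $\varepsilon$ form a set of zero Banach density. This fails for
  $\varepsilon=0$. The theorem contains the lifting theorems of
  Glasner--Huang--Shao--Weiss--Ye and Qiu, and its proof uses neither. We also
  prove that in a totally minimal system, $R$ contains a positive proportion
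  of the primes as soon as it is non-empty. Hence the polynomial orbits of a
  generic point have the same closure along the primes as along the integers.
\end{abstract}

\maketitle

\section{Introduction}

We first review what is known about lifting return times from pro-nilfactors,
and then formulate three theorems.

\subsection{Background}

\subsubsection{Topological characteristic factors}

By the work of Host--Kra~\cite{HK05} and Ziegler~\cite{Zie07}, extended to
polynomials in~\cite{HK05B,Le05C}, the multiple averages of an ergodic system
are governed by its measure-theoretic pro-nilfactor $\mathcal Z_\infty$.

Now let $(X,T)$ be a \emph{minimal system}, that is, a minimal homeomorphism
of a compact metric space. It has a largest topological factor
$\pi\colon X\to X_\infty$ which is an inverse limit of
nilsystems~\cite{HKM10,SY12,DDMSY}. For an open set $U\subseteq X$, we call
the interior $\wh U$ of $\pi(U)$ the \emph{shadow} of $U$. Polynomials are
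\emph{essentially distinct} if their pairwise differences are non-constant.
For $p=(p_1,\ldots,p_d)\in\Z[t]^d$, put
\[
  R_p(U_1,\ldots,U_d)
  :=\{n\in\Z: T^{-p_1(n)}U_1\cap\cdots\cap T^{-p_d(n)}U_d\ne\emptyset\}.
\]
This set is always contained in $R_p(\wh U_1,\ldots,\wh U_d)$. Conversely,
for essentially distinct polynomials,
\begin{equation}\label{eq:lift}
  R_p(\wh U_1,\ldots,\wh U_d)\ne\emptyset
  \quad\Longrightarrow\quad
  R_p(U_1,\ldots,U_d)\ne\emptyset.
\end{equation}
This is the topological characteristic factor theorem, in the formulation
of~\cite[Theorem 1.1]{GKLMMRR}. It is due to Glasner, Huang, Shao, Weiss, and
Ye~\cite{GHSWY} for linear polynomials and to Qiu~\cite{Qiu23} in general. See
Kousek~\cite{Kou26} for the step of the nilfactor that is needed.

The factor $X_\infty$ can be far smaller than the factor $\mathcal Z_\infty$
of every invariant measure. For instance, an infinite odometer has a strictly
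ergodic, topologically mixing model~\cite{Leh87}, and for this model
$X_\infty$ is a point. Thus \eqref{eq:lift} is not a formal consequence of the
ergodic theory.

\subsubsection{The size of the discrepancy set}

Glasscock, Koutsogiannis, Le, Moreira, Richter, and
Robertson~\cite[Theorem A]{GKLMMRR} showed that the \emph{discrepancy set}
\begin{equation}\label{eq:disc}
  R_p(\wh U_1,\ldots,\wh U_d)\setminus R_p(U_1,\ldots,U_d)
\end{equation}
is not piecewise syndetic. This gives no useful bound on its density, since a
set which is not piecewise syndetic can have density arbitrarily close to one.

For an ergodic system and its factor $\mathcal Z_\infty$, more is known. The
discrepancy above a positive threshold has zero Banach
density~\cite[Theorem 5.8]{GKLMMRR}. At threshold zero, Ouyang, Qiu, and
Ye~\cite{OQYa} proved that it is not piecewise syndetic but can have positive
upper density. In a weakly mixing minimal system, Huang and Ye
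(see~\cite{HY04}) showed that return-time sets have Banach density one when
$p=(0,t)$. For general $p$, Huang, Shao, and Ye~\cite{HSY19} showed that they
are thickly syndetic.

\begin{ques}\label{q1}
  Does $X_\infty$ control polynomial return times in the sense of density?
\end{ques}

\subsubsection{Arithmetic restrictions on the return time}

A system is \emph{totally minimal} if $T^k$ is minimal for all $k\ge1$.
Settling a conjecture of~\cite{GHSWY}, Ouyang, Qiu, and Ye~\cite{OQYb} proved
that polynomial recurrence in such a system takes place in every residue
class.

The theorems of Wooley--Ziegler~\cite{WZ12} and
Frantzikinakis--Host--Kra~\cite{FHK13} give return times of the form $q\pm1$,
with $q$ prime, when $U_1=\cdots=U_d$ and $p_i(0)=0$. For the primes
themselves, rational eigenvalues of the invariant measure obstruct these
arguments. As the odometer model above shows, a totally minimal system need not
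carry a totally ergodic measure.

\begin{ques}\label{q2}
  In a totally minimal system, must every non-empty polynomial return-time set
  contain a prime?
\end{ques}

\subsection{Main results}

Fix an ergodic invariant probability measure $\mu$ on $X$, and let $m$ be the
unique invariant probability measure on $X_\infty$. Define
\[
  \alpha(n):=\mu\Bigl(\bigcap_{i=1}^dT^{-p_i(n)}U_i\Bigr),
  \qquad
  \gamma(n):=m\Bigl(\bigcap_{i=1}^dT^{-p_i(n)}\wh U_i\Bigr).
\]
Both measures have full support, so the two return-time sets in
\eqref{eq:disc} are $\{\gamma>0\}$ and $\{\alpha>0\}$. We write $d^*$ for
upper Banach density. Our first theorem answers Question~\ref{q1}.

\begin{Maintheorem}\label{thm:A}
  Let $(X,T)$ be a minimal system, let $U_1,\ldots,U_d\subseteq X$ be open,
  and let $p_1,\ldots,p_d\in\Z[t]$ be essentially distinct. For every
  $\varepsilon>0$,
  \[
    \lim_{\delta\to0}
    d^*\bigl(\{n\in\Z:\gamma(n)>\varepsilon,\ \alpha(n)<\delta\}\bigr)=0.
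  \]
  In particular,
  $d^*\bigl(\{n:\gamma(n)>\varepsilon\}\setminus R_p(U_1,\ldots,U_d)\bigr)=0$.
\end{Maintheorem}

If $\gamma$ is not identically zero, then it has positive mean by the
polynomial Szemer\'edi theorem~\cite{BL96}. Hence Theorem~\ref{thm:A}
contains \eqref{eq:lift}, and we obtain a new proof of the latter. In a weakly
mixing system $X_\infty$ is a point, which gives the following.

\begin{corollary}
  Let $(X,T)$ be minimal and weakly mixing. For all non-empty open sets $U_i$
  and essentially distinct polynomials $p_i$, the complement of
  $R_p(U_1,\ldots,U_d)$ has zero upper Banach density.
\end{corollary}

The second theorem answers Question~\ref{q2}. Let $\PP$ be the set of primes.

\begin{Maintheorem}\label{thm:B}
  Let $(X,T)$ be totally minimal, let $U_1,\ldots,U_d\subseteq X$ be open, and
  let $p\in\Z[t]^d$. If $R_p(U_1,\ldots,U_d)$ is non-empty, then
  \[
    \liminf_{N\to\infty}
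    \frac{|R_p(U_1,\ldots,U_d)\cap\PP\cap[1,N]|}{|\PP\cap[1,N]|}>0.
  \]
\end{Maintheorem}

Constant terms are unrestricted, so the same holds for every translate of
$\PP$. Total minimality is necessary: a minimal system without this property
has a non-empty clopen set whose return times are the multiples of an integer
$k\ge2$.

\begin{corollary}\label{cor:generic}
  Let $(X,T)$ be totally minimal. For a residual set of $x\in X$, and for all
  $d\ge1$ and $p\in\Z[t]^d$,
  \[
    \overline{\{(T^{p_1(q)}x,\ldots,T^{p_d(q)}x):q\in\PP\}}
    =
    \overline{\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\Z\}}.
  \]
  If $1,p_1,\ldots,p_d$ are linearly independent, both sides equal $X^d$.
\end{corollary}

Finally, the threshold $\varepsilon$ in Theorem~\ref{thm:A} cannot be removed.
The next statement is a topological counterpart of the example
in~\cite{OQYa}.

\begin{Maintheorem}\label{thm:C}
  For every $\eta>0$ there are a minimal system and open sets $U_1,U_2$ for
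  which the discrepancy set \eqref{eq:disc} of $p=(0,t)$ has lower density
  greater than $1-\eta$ in $\N$.
\end{Maintheorem}

For linear patterns we use an argument of Steinhaus type. The image of an open
set $U$ in $\mathcal Z_\infty$ is dense above $\wh U$, and the dual functions
of a linear pattern are continuous on $\mathcal Z_\infty$. For non-linear
patterns we use Bergelson's PET induction~\cite{Ber87}, with a covering of $X$
by translates of an open set in the role of van der Corput's inequality. This
covering device is taken from~\cite{HSY19,Qiu23}. The new point is that the
linear argument allows an arbitrary weight, so that the induction can be run
inside a prescribed set of times. Theorem~\ref{thm:B} also relies on the
connectedness theorem of~\cite{OQYb} and on~\cite{FHK13}.

We do not obtain a criterion for prime return times in systems which are not
totally minimal, nor a version of Theorem~\ref{thm:A} for density relative to
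the primes. Commuting transformations are not treated.

\begin{orga}
  Section~2 lists the results that we quote. Section~3 deals with linear
  patterns, and Section~4 contains the inductive step. Theorems~\ref{thm:A},
  \ref{thm:B}, and~\ref{thm:C} are proved in Sections~5, 6, and~7.
\end{orga}

\section{Preliminaries}

Until the end of Section~6, $(X,T)$ is minimal, $Y:=X_\infty$, and $\pi$,
$\mu$, $m$ are as above. We write $Tf=f\circ T$ and
$\mathcal P_0:=\{p\in\Z[t]:p(0)=0\}$. All functions are real-valued.

\subsection{Means and null sequences}

An \emph{invariant mean} on $\Z^r$ is a positive, normalized,
translation-invariant linear functional on $\ell^\infty(\Z^r)$. A bounded
function $a$ on $\Z^r$ is \emph{null} if the averages of $|a|$ tend to zero
along every F\o lner sequence. In that case every invariant mean of $|a|$ is
zero.

Fix a free ultrafilter on $\N$. We denote by $M$ the invariant mean obtained as
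the limit, along this ultrafilter, of the averages over $\{1,\ldots,N\}^r$. A
subscript, as in $M_n$, indicates the variable being averaged.

\subsection{Pro-nilsystems and nilsequences}

A \emph{pro-nilsystem} is an inverse limit of a sequence of minimal
nilsystems, of any steps. The following facts are standard; see~\cite{HK18}.

\begin{enumerate}
  \item[(P1)] A pro-nilsystem is minimal, distal, and uniquely ergodic. The
  factor $\mathcal Z_\infty$ of an ergodic system is isomorphic to a
  pro-nilsystem.
  \item[(P2)] The support of an ergodic invariant measure on a finite product
  of pro-nilsystems is a pro-nilsystem.
  \item[(P3)] A factor map $Z'\to Z$ between minimal distal systems is open.
  It admits a continuous equivariant family $(\lambda_z)_{z\in Z}$ of
  probability measures carried by its fibers~\cite{F63,Gl75}.
\end{enumerate}

A \emph{nilsequence} has the form $F(T^nz)$, with $F$ a continuous function on
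a pro-nilsystem. For continuous $f_i$ and integer polynomials $p_i$, the
sequence $\prod_if_i(T^{p_i(n)}z)$ is also a nilsequence~\cite{Le05A}. We call
a sequence \emph{almost nil} if it is the sum of a nilsequence and a null
sequence. Almost nil sequences form an algebra which contains the periodic
sequences and is closed under composition with Lipschitz functions. The
averages of an almost nil sequence $a$ over intervals of length $N$ converge to
$M(a)$, uniformly in the position of the interval.

\subsection{The topological pro-nilfactor}

The system $Y$ is a pro-nilsystem. Since $X$ is minimal, $\pi$ maps non-empty
open sets to sets with non-empty interior. Therefore
\begin{equation}\label{eq:shadow}
  \wh U\subseteq\pi(U)\subseteq\overline{\wh U}
\end{equation}
for every open $U\subseteq X$. Taking shadows commutes with $T$, and the shadow
of $\pi^{-1}O$ is $O$ for every open $O\subseteq Y$.

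Two points lie in the same fiber of $\pi$ exactly when they are regionally
proximal of every order. Huang, Shao, and Ye characterized this relation by
Nil Bohr$_0$-sets, and we use their result in the following form.

\begin{theorem}[{\cite{HSY16}}]\label{thm:HSY}
  Suppose that $\pi(x)=\pi(x')$. Let $Z$ be a pro-nilsystem and let $z\in Z$.
  For all neighborhoods $U$ of $x'$ and $B$ of $z$, there is $n\in\Z$ with
  $T^nx\in U$ and $T^nz\in B$.
\end{theorem}

\subsection{Polynomial correlation sequences}

For coprime integers $1\le b\le W$, put
\[
  \Lambda_{W,b}(n):=\frac{\varphi(W)}W\,\one_{\PP}(Wn+b)\log(Wn+b),
\]
where $\varphi$ is Euler's function.

\begin{theorem}\label{thm:facts}
  Let $f_1,\ldots,f_d$ be bounded functions on an ergodic system, let
  $P_1,\ldots,P_d$ be integer polynomials in $r$ variables, and put
  $a(\bn):=\int\prod_iT^{P_i(\bn)}f_i$.
  \begin{enumerate}
    \item If the $P_i$ are essentially distinct and some $f_i$ is orthogonal
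    to $\mathcal Z_\infty$, then $a$ is null~\cite{Le05C}.
    \item If $r=1$, then $a$ is almost nil~\cite{BHK05,Le10}.
    \item If $r=1$ and $\eta>0$, then there is $W\in\N$ such that
    \[
      \limsup_{N\to\infty}
      \Bigl|\frac1N\sum_{n=1}^N(\Lambda_{W,b}(n)-1)\,a(Wn+b)\Bigr|<\eta
    \]
    for every $1\le b\le W$ coprime to $W$~\cite[Section 3]{FHK13}.
  \end{enumerate}
\end{theorem}

In~\cite{Le05C}, the averages of $a$ along any F\o lner sequence are shown to
vanish when a suitable Host--Kra seminorm of $f_i$ is zero. Statement (1)
follows in the usual way~\cite{BHK05}, by applying this to the functions
$f_i\otimes f_i$ on the ergodic components of the product system.

\section{Linear patterns with weights}

\subsection{Comparing the two pro-nilfactors}

We begin by locating the image of an open set in the measure-theoretic
pro-nilfactor.

\begin{lemma}\label{lem:dense}
  There are a pro-nilsystem $Z$ with invariant measure $\nu$, a measurable
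  factor map $\phi\colon(X,\mu)\to(Z,\nu)$, and a continuous factor map
  $\rho\colon Z\to Y$ with the following properties. The factor defined by
  $\phi$ contains $\mathcal Z_\infty$, and $\rho\circ\phi=\pi$ almost
  everywhere. If $U\subseteq X$ and $B\subseteq Z$ are open and $B$ meets
  $\rho^{-1}\bigl(\overline{\pi(U)}\bigr)$, then $\mu(U\cap\phi^{-1}B)>0$.
\end{lemma}

\begin{proof}
  Let $\phi_0$ map $X$ to a pro-nilsystem model of $\mathcal Z_\infty$. Put
  $\phi:=(\pi,\phi_0)$, let $Z$ be the support of $\nu:=\phi_*\mu$, and let
  $\rho$ be the first projection. By (P2), $Z$ is a pro-nilsystem.

  Let $S\subseteq X\times Z$ be the support of $(\mathrm{id},\phi)_*\mu$. This
  closed invariant set projects onto $Z$, and $\pi(x)=\rho(z)$ for all
  $(x,z)\in S$. By (P3) the set $\rho(B)$ is open, so it meets $\pi(U)$. Choose
  $x'\in U$ and $z\in B$ with $\pi(x')=\rho(z)$, and then $x$ with
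  $(x,z)\in S$. As $\pi(x)=\pi(x')$, Theorem~\ref{thm:HSY} shows that the orbit
  of $(x,z)$ enters $U\times B$. Thus the open set $U\times B$ meets the
  support $S$, which is the last assertion.
\end{proof}

\subsection{Continuity of dual functions}

In the rest of this section, $I$ is a non-empty finite set, $(P_i)_{i\in I}$
are integer polynomials on $\Z^r$, $\mathsf M$ is an invariant mean on $\Z^r$,
and $w\colon\Z^r\to[0,1]$ is arbitrary. For bounded Borel functions $f_i$ on a
pro-nilsystem $(Z,\nu,T)$, put
\begin{equation}\label{eq:L}
  L\bigl((f_i)_{i\in I}\bigr)
  :=\mathsf M_{\bn}\Bigl(w(\bn)\int_Z\prod_{i\in I}T^{P_i(\bn)}f_i\,d\nu\Bigr).
\end{equation}

\begin{lemma}\label{lem:dual}
  The form $L$ has the following properties.
  \begin{enumerate}
    \item For non-negative $f_i$, whether $L((f_i)_i)$ vanishes depends only on
    the sets $\{f_i>0\}$.
    \item Fix $i\in I$ and the functions $f_j$, $j\ne i$. Suppose that for each
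    $j\ne i$, either $f_j$ is continuous or $P_j-P_i$ has degree exactly one.
    Then there is $D\in C(Z)$ such that $L((f_j)_{j})=\int f_iD\,d\nu$ for
    every bounded Borel function $f_i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The positive functional
  \[
    F\mapsto\mathsf M_{\bn}\Bigl(w(\bn)
    \int_ZF\bigl((T^{P_j(\bn)}z)_{j\in I}\bigr)\,d\nu(z)\Bigr)
  \]
  on $C(Z^I)$ is given by a finite measure $\lambda$. This measure is invariant
  under $T\times\cdots\times T$, and its marginals equal $\mathsf M(w)\nu$. By
  approximation in $L^1(\nu)$,
  \[
    L((f_j)_j)=\int_{Z^I}\prod_jf_j(z_j)\,d\lambda
  \]
  for all bounded Borel functions. This proves (1). It also gives a unique
  $D\in L^\infty(\nu)$ as in (2). We must show that $D$ has a continuous
  version, and we may assume that $|f_j|\le1$.

  Suppose first that all $f_j$, $j\ne i$, are continuous, and put
  $F:=\prod_{j\ne i}f_j(z_j)$. Decompose $\lambda$ into ergodic probability
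  measures $\lambda^\omega$. By (P2), the support of $\lambda^\omega$ is a
  pro-nilsystem. Apply (P3) to its projection onto the coordinate $i$, and call
  the resulting measures $\lambda^\omega_z$. Unique ergodicity gives
  $\lambda^\omega=\int\lambda^\omega_z\,d\nu(z)$. Hence the continuous function
  $D_\omega(z):=\int F\,d\lambda^\omega_z$ satisfies
  \[
    \int h(z_i)F\,d\lambda^\omega=\int hD_\omega\,d\nu
  \]
  for every bounded Borel $h$. Taking for $h$ the normalized indicators of
  balls shrinking to $z$, we see that $D_\omega(z)$ is measurable in $\omega$.
  The integral of $D_\omega$ over $\omega$ is a version of $D$, and it is
  continuous by dominated convergence.

  Next suppose that $P_j-P_i$ has degree one. Choose $\mathbf e\in\Z^r$ such
  that replacing $\bn$ by $\bn+\mathbf e$ increases $P_j-P_i$ by an integer
  $c\ge1$. For bounded $f,h\ge0$ and every $K\in\N$, invariance of $\mathsf M$
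  gives
  \begin{align*}
    \int h(z_i)f(z_j)\,d\lambda
    &\le\mathsf M_{\bn}\int h\cdot T^{P_j(\bn)-P_i(\bn)}
    \Bigl(\frac1K\sum_{s=1}^KT^{cs}f\Bigr)d\nu\\
    &\le c\,\mathsf M_{\bn}\int h\cdot T^{P_j(\bn)-P_i(\bn)}
    \Bigl(\frac1{cK}\sum_{s=1}^{cK}T^{s}f\Bigr)d\nu.
  \end{align*}
  By the mean ergodic theorem the right-hand side tends to
  $c\|h\|_1\|f\|_1$. Consequently, replacing $f_j$ by $f_j'$ changes $D$ by at
  most $c\|f_j-f_j'\|_1$ in the norm of $L^\infty(\nu)$. Approximating each
  discontinuous $f_j$ in $L^1(\nu)$ by continuous functions bounded by one, we
  express $D$ as an $L^\infty(\nu)$-limit of continuous functions. Since $\nu$
  has full support, these functions converge uniformly.
\end{proof}

\subsection{The linear lifting theorem}

Only the sets which do not come from $Y$ need to move linearly.

\begin{proposition}\label{prop:linear}
  Write $I=I_0\sqcup I_1$. Let $O_i\subseteq Y$, $i\in I_0$, and
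  $U_i\subseteq X$, $i\in I_1$, be open. Suppose that $P_i-P_j$ has degree
  exactly one for all distinct $i,j\in I_1$. Put
  $C_{\bn}:=\bigcap_{i\in I_0}T^{-P_i(\bn)}O_i$ and
  \[
    a(\bn):=\mu\Bigl(\pi^{-1}C_{\bn}\cap\bigcap_{i\in I_1}T^{-P_i(\bn)}U_i\Bigr),
    \qquad
    g(\bn):=m\Bigl(C_{\bn}\cap\bigcap_{i\in I_1}T^{-P_i(\bn)}\wh U_i\Bigr).
  \]
  Then $\mathsf M(wa)=0$ if and only if $\mathsf M(wg)=0$.
\end{proposition}

\begin{proof}
  Define $\bar g$ as $g$, but with $\overline{\pi(U_i)}$ in place of $\wh U_i$.
  Then $a\le\bar g$ and $g\le\bar g$. We prove that
  \begin{equation}\label{eq:closure}
    \mathsf M(wa)=0\quad\Longrightarrow\quad\mathsf M(w\bar g)=0.
  \end{equation}
  This gives one direction. For the other, apply \eqref{eq:closure} to the sets
  $\pi^{-1}\wh U_i$. This turns $a$ into $g$ and, by \eqref{eq:shadow}, leaves
  $\bar g$ unchanged.

  Let $Z,\phi,\rho$ be as in Lemma~\ref{lem:dense}. Put
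  $f_i:=\mathbb E(\one_{U_i}\mid Z)$ for $i\in I_1$ and
  $f_i:=\one_{\rho^{-1}O_i}$ for $i\in I_0$. In $a(\bn)$, group together the
  factors whose polynomials differ by constants. Each group has at most one
  index in $I_1$, and its other factors are measurable with respect to $Z$.
  Theorem~\ref{thm:facts}(1) therefore yields
  \[
    L((f_i)_i)=\mathsf M(wa)=0.
  \]
  By Lemma~\ref{lem:dual}(1), this persists if each $f_i$, $i\in I_0$, is
  replaced by a non-negative continuous function which is positive exactly on
  $\rho^{-1}O_i$.

  Fix $i\in I_1$. Lemma~\ref{lem:dual}(2) provides a continuous $D\ge0$ with
  $\int f_iD\,d\nu=0$. The open set $B:=\{D>0\}$ thus satisfies
  $\mu(U_i\cap\phi^{-1}B)=0$. By Lemma~\ref{lem:dense}, $D$ vanishes on
  $\rho^{-1}\bigl(\overline{\pi(U_i)}\bigr)$. So $L$ still vanishes after $f_i$
  is replaced by the indicator of this set. Make this replacement for each
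  $i\in I_1$ in turn, and then restore the indicators for $i\in I_0$ by
  Lemma~\ref{lem:dual}(1). The result is $\mathsf M(w\bar g)=0$.
\end{proof}

\section{A descent lemma}

\subsection{Configurations}

A \emph{configuration} consists of a finite set
$\mathcal P\subseteq\mathcal P_0$, open sets $U_p\subseteq X$ for
$p\in\mathcal P$, and a sequence
\[
  C_n=\bigcap_{l=1}^sT^{-q_l(n)}O_l\subseteq Y,
\]
where $s\ge0$, the $q_l\in\Z[t]$ are arbitrary, and the $O_l$ are open. Its
correlation sequences are
\[
  \alpha(n):=\mu\Bigl(\pi^{-1}C_n\cap\bigcap_{p\in\mathcal P}T^{-p(n)}U_p\Bigr),
  \qquad
  \gamma(n):=m\Bigl(C_n\cap\bigcap_{p\in\mathcal P}T^{-p(n)}\wh U_p\Bigr).
\]
Both are almost nil, and $\alpha=\gamma$ if $\mathcal P=\emptyset$. The
sequences in Theorem~\ref{thm:A} have this form, once the constant terms of the
polynomials are absorbed into the sets.

Subtracting one member of $\mathcal P$ from all the polynomials $p$ and $q_l$
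changes neither $\alpha$ nor $\gamma$. We may therefore assume that the
configuration is \emph{normalized}, meaning that $\mathcal P=\emptyset$ or
$0\in\mathcal P$.

The \emph{type} of a normalized configuration is the sequence
$(\omega_0,\omega_1,\ldots)$ defined as follows. We put $\omega_0=1$ if
$0\in\mathcal P$ and $\omega_0=0$ otherwise. For $e\ge1$, $\omega_e$ is the
number of distinct leading coefficients among the members of $\mathcal P$ of
degree $e$. Two types are compared at the largest index where they differ. This
is a well-ordering.

\subsection{Regular weights}

A sequence $w\colon\Z\to[0,1]$ is \emph{regular} if for every $\eta>0$ there is
an almost nil sequence $w'\colon\Z\to[0,1]$ with $M|w-w'|<\eta$.

Fix a configuration with $0\in\mathcal P$, put
$\mathcal P^*:=\mathcal P\setminus\{0\}$, and set
\[
  B_n:=\pi^{-1}C_n\cap\bigcap_{p\in\mathcal P^*}T^{-p(n)}U_p,
  \qquad
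  G_n:=C_n\cap\bigcap_{p\in\mathcal P^*}T^{-p(n)}\wh U_p.
\]
Thus $\alpha(n)=\mu(U_0\cap B_n)$ and $\gamma(n)=m(\wh U_0\cap G_n)$. For each
of the sets $O_l$ and $\wh U_p$, fix a continuous function $Y\to[0,1]$ which is
positive exactly on that set. Substituting these functions for the indicators
in the product $\one_{G_n}$, we obtain continuous functions
$0\le\Phi_n\le\one_{G_n}$.

By Lemma~\ref{lem:dual}(2), each $w\colon\Z\to[0,1]$ determines a non-negative
$D_w\in C(Y)$ with
\begin{equation}\label{eq:Dw}
  \int hD_w\,dm=M_n\Bigl(w(n)\int h\,\Phi_n\,dm\Bigr)
\end{equation}
for all bounded Borel $h$. By Lemma~\ref{lem:dual}(1),
\begin{equation}\label{eq:Dpos}
  M(w\gamma)>0\quad\Longrightarrow\quad\wh U_0\cap\{D_w>0\}\ne\emptyset.
\end{equation}

\begin{lemma}\label{lem:local}
  If $w$ is regular, then
  \[
    \lim_{K\to\infty}M_n\Bigl\|\frac1K\sum_{k=1}^Kw(n+k)\Phi_{n+k}-D_w
    \Bigr\|_{L^1(m)}=0.
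  \]
\end{lemma}

\begin{proof}
  Suppose that $w$ is almost nil. For each $y\in Y$ the sequence
  $w(n)\Phi_n(y)$ is then almost nil, so its averages over $[n+1,n+K]$ converge
  uniformly in $n$. By dominated convergence they also converge in $L^1(m)$,
  uniformly in $n$, and \eqref{eq:Dw} identifies the limit as $D_w$. In general,
  \eqref{eq:Dw} gives $\|D_w-D_{w'}\|_\infty\le M|w-w'|$. So replacing $w$ by
  $w'$ changes the expression under the limit by at most $2M|w-w'|$.
\end{proof}

\subsection{The inductive step}

In the next lemma, $J$ is chosen before $w$. This will matter in Section~6.

\begin{lemma}\label{lem:descent}
  Consider a configuration with $0\in\mathcal P$, and let $O'\subseteq\wh U_0$
  be open and non-empty. There is a non-empty finite set $J\subseteq\Z$ with
  the following property. If $w$ is regular and $D_w>0$ on $O'$, then there are
  integers $(k_j)_{j\in J}$ and a normalized configuration of smaller type,
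  with correlation sequences $\alpha'$ and $\gamma'$, such that
  \begin{equation}\label{eq:desc1}
    \alpha'(n)\le\sum_{j\in J}\alpha(n+k_j)\quad\text{for all }n\in\Z,
  \end{equation}
  and
  \begin{equation}\label{eq:desc2}
    M_n\Bigl(\gamma'(n)\prod_{j\in J}w(n+k_j)\Bigr)>0.
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{Step 1: The covering.}
  The open set $U':=U_0\cap\pi^{-1}O'$ is non-empty, so
  $X=\bigcup_{j\in J_0}T^{-j}U'$ for a finite set $J_0$. Among the sets
  $\{j\in J_0:T^jy\in O'\}$, $y\in Y$, let $J$ be one of largest cardinality.
  Then $J$ and the open set $O:=\bigcap_{j\in J}T^{-j}O'$ are non-empty. If
  $y\in O$ and $j\in J_0\setminus J$, then $T^jy\notin O'$ by maximality. Hence
  \begin{equation}\label{eq:cover}
    \pi^{-1}O\subseteq\bigcup_{j\in J}T^{-j}U_0.
  \end{equation}
  For $k=(k_j)\in\Z^J$, put
  \[
    \alpha_k(n):=\mu\Bigl(\pi^{-1}O\cap\bigcap_{j\in J}T^{-j}B_{n+k_j}\Bigr),
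    \qquad
    w_k(n):=\prod_{j\in J}w(n+k_j).
  \]
  By \eqref{eq:cover}, $\alpha_k(n)\le\sum_j\alpha(n+k_j)$.

  \medskip\noindent
  \emph{Step 2: The derived configuration.}
  Split $\mathcal P^*$ into the set $\mathcal L$ of its linear members and the
  set $\mathcal Q$ of its members of higher degree. Call $k$ \emph{generic} if
  the polynomials
  \[
    p^{(j)}(t):=p(t+k_j)-p(k_j),\qquad(p,j)\in\mathcal Q\times J,
  \]
  are pairwise distinct. Two of them with the same $j$ never coincide. A
  coincidence with $j\ne j'$ determines $k_j-k_{j'}$, because the derivative of
  a member of $\mathcal Q$ is not periodic. So the non-generic $k$ lie in
  finitely many hyperplanes.

  For generic $k$, form the following configuration. Its subsets of $Y$ are
  $O\cap\bigcap_jT^{-j}C_{n+k_j}$. To the polynomial $p^{(j)}$ it attaches the
  set $T^{-j-p(k_j)}U_p$, and to $p\in\mathcal L$ it attaches
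  \[
    V_{p,k}:=\bigcap_{j\in J}T^{-j-p(k_j)}U_p.
  \]
  Its first correlation sequence is $\alpha_k$. Call the second one $\gamma_k$.

  If $\mathcal P^*$ is empty, the new family of polynomials is empty, and the
  type has decreased. Otherwise the new family consists of non-zero polynomials
  with the same leading terms as those of $\mathcal P^*$. Normalize it by
  subtracting a member of least degree $e$. This lowers $\omega_e$ by one and
  preserves $\omega_{e'}$ for $e'>e$, so again the type has decreased.

  It remains to find a generic $k$ with $M(w_k\gamma_k)>0$. The difficulty is
  that the shadow of $V_{p,k}$ may be much smaller than the intersection of the
  shadows of the sets defining it.

  \medskip\noindent
  \emph{Step 3: Positivity on $Y$.}
  Put $g_k(n):=m\bigl(O\cap\bigcap_jT^{-j}G_{n+k_j}\bigr)$. For $K\in\N$,
  \[
    \frac1{K^{|J|}}\sum_{k\in[1,K]^J}M(w_kg_k)
    \ge
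    M_n\int_O\prod_{j\in J}
    T^j\Bigl(\frac1K\sum_{u=1}^Kw(n+u)\Phi_{n+u}\Bigr)\,dm.
  \]
  By Lemma~\ref{lem:local}, the right-hand side tends to
  $\int_O\prod_jT^jD_w\,dm$. This is positive, because $T^jO\subseteq O'$ for
  $j\in J$. Therefore
  \begin{equation}\label{eq:basepos}
    M_kM_n\bigl(w_k(n)g_k(n)\bigr)>0.
  \end{equation}

  \medskip\noindent
  \emph{Step 4: Lifting the linear polynomials.}
  Define $\beta_k(n)$ in the same way as $\alpha_k(n)$, except that $U_p$ is
  replaced by $\pi^{-1}\wh U_p$ for every $p\in\mathcal Q$. We use
  Proposition~\ref{prop:linear} twice.

  First apply it in the variables $(n,k)$, with the invariant mean $M_kM_n$ and
  the weight $w_k(n)$. Take $I_1=\mathcal L\times J$, and attach to $(p,j)$ the
  set $U_p$ and the polynomial $j+p(n+k_j)$. The members of $\mathcal L$ have
  distinct non-zero slopes, so any two of these polynomials differ by a
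  polynomial of degree one. All other conditions come from open subsets of $Y$.
  The sequences $a$ and $g$ of the proposition are $\beta_k(n)$ and $g_k(n)$.
  Thus \eqref{eq:basepos} gives $M_kM_n(w_k(n)\beta_k(n))>0$. Since hyperplanes
  have mean zero, some generic $k$ satisfies $M(w_k\beta_k)>0$.

  Fix this $k$, and apply the proposition in the single variable $n$, with
  $I_1=\mathcal L$ and the sets $V_{p,k}$. Now its two sequences are $\beta_k$
  and $\gamma_k$. We conclude that $M(w_k\gamma_k)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

For a configuration and $t\in\N$, put $u_t(n):=\max(0,1-t\alpha(n))$. These
sequences are almost nil, they decrease with $t$, and $u_t\alpha\le1/t$. We
claim that every configuration satisfies
\begin{equation}\label{eq:claimA}
  \lim_{t\to\infty}M(u_t\gamma)=0.
\end{equation}
This implies the theorem. Indeed, the averages of $u_t\gamma$ converge
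uniformly, so
\[
  d^*\bigl(\{n:\gamma(n)>\varepsilon,\ \alpha(n)<1/(2t)\}\bigr)
  \le\frac2\varepsilon M(u_t\gamma).
\]
Since $\gamma\le u_t\gamma+t\alpha$, property \eqref{eq:claimA} also implies
that
\begin{equation}\label{eq:claimA2}
  M(v\alpha)=0\ \Longrightarrow\ M(v\gamma)=0
  \qquad\text{for every }v\colon\Z\to[0,1].
\end{equation}

We prove \eqref{eq:claimA} for normalized configurations, by induction on the
type. If $\mathcal P=\emptyset$, then $u_t\gamma=u_t\alpha\le1/t$. So let
$0\in\mathcal P$, and suppose that the limit in \eqref{eq:claimA} equals $c>0$.

\medskip\noindent
\emph{Step 1: A regular weight on which $\alpha$ has mean zero.}
Let $a:=\lim_tM(u_t)$. Choose $N_1<N_2<\cdots$ such that the average of $u_t$
over $[1,N]$ is at least $a-1/t$ whenever $N\ge N_t$. Put $w(n):=u_t(n)$ for
$N_t\le n<N_{t+1}$, and $w(n):=1$ for $n<N_1$.

If $N_t\le N<N_{t+1}$, then $w\ge u_t$ on $[1,N]$. Hence $M(w)\ge a$. On the
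other hand, $w\le u_t$ on $[N_t,\infty)$, so
\[
  M|u_t-w|=M(u_t)-M(w)\le M(u_t)-a\longrightarrow0.
\]
It follows that $w$ is regular, that $M(w\alpha)=0$, and that $M(w\gamma)=c$.

\medskip\noindent
\emph{Step 2: Descent.}
By \eqref{eq:Dpos}, Lemma~\ref{lem:descent} applies with
$O':=\wh U_0\cap\{D_w>0\}$. Let $v(n):=\prod_jw(n+k_j)$. Then
\eqref{eq:desc1} gives
\[
  M(v\alpha')\le\sum_{j\in J}M_n\bigl(w(n+k_j)\alpha(n+k_j)\bigr)=0,
\]
whereas $M(v\gamma')>0$ by \eqref{eq:desc2}. The new configuration has smaller
type, so this contradicts \eqref{eq:claimA2}. Theorem~\ref{thm:A} is proved.
\qed

\section{Proof of Theorem~\ref{thm:B}}

In this section $X$ is totally minimal. Then so is $Y$, which is therefore an
inverse limit of minimal nilsystems on connected nilmanifolds.

\subsection{Residue classes on the pro-nilfactor}

We need the following result of Ouyang, Qiu, and Ye.

\begin{theorem}[{\cite{OQYb}}]\label{thm:OQY}
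  Let $T$ be a minimal nilrotation on a connected nilmanifold $N$, and let
  $p_1,\ldots,p_d\in\mathcal P_0$. Then the closure $\Sigma$ of
  $\{(T^{p_1(n)}y,\ldots,T^{p_d(n)}y):y\in N,\ n\in\Z\}$ is connected.
\end{theorem}

\begin{lemma}\label{lem:residue}
  Let $f_1,\ldots,f_d\in L^\infty(m)$ and $p_1,\ldots,p_d\in\Z[t]$, and put
  $a(n):=\int\prod_iT^{p_i(n)}f_i\,dm$. Then $M_n\,a(Qn+b)=M(a)$ for all
  $Q\in\N$ and $b\in\Z$.
\end{lemma}

\begin{proof}
  We may absorb the constant terms into the functions. By approximation in
  $L^1(m)$, we may also assume that the $f_i$ are continuous functions on a
  connected nilmanifold $N$. Fix $y_0\in N$, and put
  $z(s,n):=(T^{s+p_i(n)}y_0)_{i\le d}$. This polynomial orbit is dense in
  $\Sigma$.

  By Leibman's theorem~\cite[Theorem B]{Le05B}, the closure of a polynomial
  orbit indexed by $\Z^2$ is a finite union of closed orbits of one connected
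  subgroup. Moreover, the orbit has a limit distribution, the same along all
  F\o lner sequences, which is a convex combination of the Haar measures of
  these subnilmanifolds. By Theorem~\ref{thm:OQY}, $\Sigma$ is a single such
  subnilmanifold. So the limit distribution of $z(s,n)$ is its Haar measure
  $m_\Sigma$.

  Let $\sigma_b$ be the limit distribution of $z(s,Qn+b)$. Then
  $m_\Sigma=\frac1Q\sum_{b=1}^Q\sigma_b$. Each $\sigma_b$ is a convex
  combination of Haar measures of connected subnilmanifolds of $\Sigma$. A
  proper one has lower dimension and is $m_\Sigma$-null, so it cannot occur.
  Thus $\sigma_b=m_\Sigma$ for every $b$. Averaging over boxes which are much
  longer in $s$ than in $n$, we find that $M_n\,a(Qn+b)$ is the integral of
  $f_1\otimes\cdots\otimes f_d$ against $\sigma_b=m_\Sigma$. This does not
  depend on $Q$ or $b$.
\end{proof}

\subsection{A lower bound independent of the modulus}

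A non-empty finite set $H\subseteq\Z$ is \emph{admissible} if it misses a
residue class modulo every prime.

\begin{proposition}\label{prop:sieve}
  Consider a configuration with $M(\gamma)>0$, and let $H$ be admissible. There
  is $\delta>0$ such that for every $W\in\N$ there is $b\in\Z$ with
  \[
    \gcd(b+h,W)=1\ \text{ for all }h\in H,
    \qquad\text{and}\qquad
    M_n\,\alpha(Wn+b)\ge\delta.
  \]
\end{proposition}

\begin{proof}
  We normalize the configuration and use induction on the type, for all $H$ at
  once. If $\mathcal P=\emptyset$, then $\alpha=\gamma$. The Chinese remainder
  theorem provides a $b$ satisfying the first condition, and
  Lemma~\ref{lem:residue} gives the second with $\delta=M(\gamma)$.

  Let $0\in\mathcal P$, and let $D_1$ be the function \eqref{eq:Dw} for the
  constant weight $1$. By \eqref{eq:Dpos}, the open set
  $O':=\wh U_0\cap\{D_1>0\}$ is non-empty. Let $J$ be given by
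  Lemma~\ref{lem:descent}, and let $Q$ be the product of the primes not
  exceeding $|H||J|$. The weight $w:=\one_{Q\Z}$ is regular, and
  Lemma~\ref{lem:residue} shows that $D_w=D_1/Q$. We thus obtain integers $k_j$
  and a configuration of smaller type satisfying \eqref{eq:desc1} and
  \eqref{eq:desc2}. It follows from \eqref{eq:desc2} that $M(\gamma')>0$ and
  that all the $k_j$ are congruent modulo $Q$.

  Put $H':=\{h+k_j:h\in H,\ j\in J\}$. Modulo a prime dividing $Q$, this set is
  a translate of $H$. Every other prime exceeds $|H'|$. So $H'$ is admissible,
  and the induction hypothesis for the new configuration and $H'$ gives a
  constant $\delta'>0$.

  Given $W$, choose $b'$ such that every element of $b'+H'$ is coprime to $W$
  and $M_n\,\alpha'(Wn+b')\ge\delta'$. By \eqref{eq:desc1}, some $j\in J$
  satisfies
  \[
    M_n\,\alpha(Wn+b'+k_j)\ge\delta'/|J|.
  \]
  Since $b'+k_j+H\subseteq b'+H'$, we may take $b:=b'+k_j$ and
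  $\delta:=\delta'/|J|$.
\end{proof}

\subsection{Passing to the primes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Put $R:=R_p(U_1,\ldots,U_d)$. Absorb the constant terms into the sets, and
  intersect the sets which then belong to the same polynomial. This gives a
  configuration with $R=\{\alpha>0\}$.

  Choose $n_0\in R$. Then $\gamma(n_0)>0$, so
  $A:=\bigcap_{p\in\mathcal P}T^{-p(n_0)}\wh U_p$ has positive measure, and
  \[
    \gamma(n+n_0)\ge
    m\Bigl(\bigcap_{p\in\mathcal P}T^{-(p(n+n_0)-p(n_0))}A\Bigr).
  \]
  The exponents vanish at $n=0$. By the polynomial Szemer\'edi
  theorem~\cite{BL96}, $M(\gamma)>0$.

  Let $\delta$ be given by Proposition~\ref{prop:sieve} for $H=\{0\}$. Choose
  $W$ by Theorem~\ref{thm:facts}(3), applied to $\alpha$ with $\eta=\delta/2$.
  Then choose $b$ by Proposition~\ref{prop:sieve}. We may assume that
  $1\le b\le W$. Since $\alpha$ is almost nil, the averages of $\alpha(Wn+b)$
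  converge, and their limit is at least $\delta$. As $\alpha\le\one_R$,
  \[
    \liminf_{N\to\infty}\frac1N\sum_{n=1}^N\Lambda_{W,b}(n)\one_R(Wn+b)
    \ge\frac\delta2.
  \]
  Thus, for some $c>0$ and all large $N$, the set $R$ contains at least
  $cN/\log N$ primes up to $N$. The prime number theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
  Fix $p$ and sets $U_1,\ldots,U_d$ from a countable base of $X$. For
  $E\subseteq\Z$, consider the open set
  \[
    V_E:=\bigcup_{n\in E}\bigcap_{i=1}^dT^{-p_i(n)}U_i.
  \]
  If an open set $U_0$ meets $V_{\Z}$, then it meets $V_{\PP}$, by
  Theorem~\ref{thm:B} for the tuple $(0,p_1,\ldots,p_d)$. Hence
  $V_{\Z}\setminus V_{\PP}$ lies in the boundary of $V_{\PP}$ and is nowhere
  dense. Outside the union of these countably many sets, the two closures agree
  for every $p$. If $1,p_1,\ldots,p_d$ are linearly independent, then the
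  closure along $\Z$ equals $X^d$ for a residual set of $x$,
  by~\cite[Theorem A]{Qiu23}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

Let $\theta=(\theta_1,\theta_2,\theta_3):=(\sqrt2,\sqrt3,\sqrt5)$, and let
$(\Omega,S)$ be a non-trivial weakly mixing minimal system. Put
\[
  X:=\T^3\times\Omega,\qquad T(z,\omega):=(z+\theta,S\omega).
\]
The system $\Omega$ is disjoint from every minimal distal system~\cite{F67}.
Hence $X$ is minimal, and the natural map $X\to X_\infty\times\Omega$ is onto.
Its composition with $X_\infty\times\Omega\to\T^3\times\Omega$ is the identity.
Therefore $X_\infty=\T^3$.

Write $\|\cdot\|$ for the distance to the nearest integer. Choose
$0<\kappa<1$ such that $\|h\theta_i\|\ge\kappa/|h|$ for $i=1,2$ and all
integers $h\ne0$. Let $0<\tau<\kappa/10$ and $r_c:=\tau4^{-c}$ for $c\in\N$.
Define
\[
  E:=\bigl\{n\in\N:\|(n-c)\theta_i\|\ge2r_c
  \text{ for all }c\in\N\setminus\{n\}\text{ and }i=1,2\bigr\}.
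\]

We first estimate the density of $E$. Two distinct integers $h$ with
$\|h\theta_i\|<2r_c$ differ by more than $\kappa/(4r_c)$, and $h=0$ is one of
them. So each pair $(c,i)$ with $c\le N$ excludes at most $8r_cN/\kappa$
integers $n\in[1,N]$. No $c>N$ excludes any such $n$, since then
$\|(n-c)\theta_i\|\ge\kappa/c\ge2r_c$. Hence $E$ has lower density at least
$1-6\tau/\kappa$, which exceeds $1-\eta$ when $\tau$ is small.

Let $I_c\subseteq\T^3$ be the open ball of radius $r_c$ about
$(0,-c\theta_2,2^{-c-1})$ in the maximum metric, and put $J_c:=I_c+c\theta$.
The third coordinates show that the balls $I_c$ are pairwise disjoint. We claim
that
\begin{equation}\label{eq:matching}
  n\in E\ \text{ and }\ (I_a+n\theta)\cap J_b\ne\emptyset
  \quad\Longrightarrow\quad a=n.
\end{equation}
Indeed, the first two coordinates give $\|(n-b)\theta_1\|<r_a+r_b$ and
$\|(n-a)\theta_2\|<r_a+r_b$. If $a\le b$, the second inequality forces $a=n$.
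If $b<a$, the first forces $b=n$. Then $I_a$ meets $I_b$, which is impossible.

Choose disjoint non-empty open sets $V_1,V_2\subseteq\Omega$, and put
\[
  U_1:=\bigcup_{a\in\N}I_a\times S^{-a}V_1,
  \qquad
  U_2:=\bigcup_{b\in\N}J_b\times V_2.
\]
The shadows are $\bigcup_aI_a$ and $\bigcup_bJ_b$, so
$R_p(\wh U_1,\wh U_2)\supseteq\N$. Suppose that $n\in E$, that
$(z,\omega)\in I_a\times S^{-a}V_1$, and that $T^n(z,\omega)\in U_2$. By
\eqref{eq:matching} we have $a=n$, and so $S^n\omega\in V_1\cap V_2$. This is
impossible. Thus $E$ is contained in the discrepancy set, and
Theorem~\ref{thm:C} follows. \qed

\end{document}
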